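\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mc}{\mathcal}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{PFA$(S)[S]$ and perfect pre-images of $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dow and Tall
that, under PFA$(S)[S]$, the space $\omega_1$ embeds in each of its
countably tight perfect pre-images. The proof uses one forcing
construction twice, and does not need compact countably tight spaces
to be sequential.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Math.\ Subj.\ Class.\ Primary 54A35, 03E35;
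Secondary 03E57, 54D20, 54D30.}
\footnotetext{Key words and phrases: coherent Souslin tree,
PFA$(S)[S]$, countably tight, perfect pre-image of $\omega_1$, side
conditions.}}

\section{Introduction}

This note gives a new proof of the principal theorem of \cite{DT2}.
Let $S$ be a coherent Souslin tree. Todorcevic's axiom PFA$(S)$
\cite{To} is the restriction of PFA to the proper posets that
\emph{preserve} $S$, that is, keep it Souslin. A statement follows
from PFA$(S)[S]$ if it holds whenever one forces with $S$ over a model
of PFA$(S)$.

Fremlin \cite{F} showed under PFA that $\omega_1$ embeds in each of
its first countable perfect pre-images, and Eisworth \cite{E} weakened
first countability to countable tightness. Dow and Tall derived
Fremlin's conclusion from PFA$(S)[S]$ in \cite{DT1}, and Eisworth's in
\cite[Theorem 3.7]{DT2}:

\begin{theorem}\label{main}
Assume PFA$(S)[S]$. If $X$ is countably tight and
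$f\colon X\to\omega_1$ is a perfect surjection, then $X$ has a closed
subspace homeomorphic to $\omega_1$.
\end{theorem}

Their proof, the only one we know of, draws on three outside results.
Two come from the preprint \cite{To}: under PFA$(S)[S]$, compact
countably tight spaces are sequential, and they have points of
countable character. (See \cite{Ta} for a discussion of these.) The
third is that the poset of \cite{DT1} is proper and preserves $S$.
Sequentiality allows the points of $X$ to be coded in the ground model
by well-founded trees of convergent sequences.

We use none of these three results, and assume only standard facts
about proper forcing and Souslin trees. Our codes for points are
ground model ultrafilters on countable sets. They carry their own
topology, so the forcing construction, Theorem \ref{chain}, need not
mention $X$, tightness or sequential closure. It applies to any space
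whose countable power is countably compact. This generality lets us
use it twice: in Section 3 to obtain a substitute for points of
countable character, and in Section 4 to obtain the copy of
$\omega_1$. The construction itself is in Section 5.

Several ideas are borrowed. Choosing points from the traces of a
maximal closed filter on elementary submodels is familiar from the PFA
arguments of Fremlin, Balogh and Dow \cite{F,B,D}, and models as side
conditions are due to Todorcevic \cite{To1}. From Dow and Tall
\cite{DT1,DT2} we take the product over all generic branches, the
symmetric filter on it, and the plan of finding relative $G_\delta$
points by a recursion along an antichain. Section 3 adapts Dow's PFA
method of following a countably closed forcing by one that adds a free
sequence; see \cite{D} and \cite[Lemma 5]{DH}. The test for preserving
$S$ is Miyamoto's \cite{M}.

\section{Countably compact spaces}

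All spaces are Hausdorff. The tree $S$ is a downward closed Souslin
subtree of $\omega^{<\omega_1}$, and larger nodes are stronger
conditions. Coherence means that any two nodes of a level $S_\alpha$
differ in only finitely many places, and that $S$ is closed under the
operation
\[
 s\oplus t=s\cup t\res[\dom s,\dom t).
\]
We view a generic branch $g$ as a function on $\omega_1$, and define
$s\oplus g$ by the same formula. The value of a name $\tau$ at $g$ is
$\tau[g]$. We often omit the dots on names.

Recall that $S$ adds no countable sequences of ground model elements,
and that countably closed forcing preserves $S$. For a countable
$M\prec H(\theta)$ with $S\in M$, call $\delta_M=M\cap\omega_1$ the
\emph{height} of $M$. We have $M[g]\prec H(\theta)^{V[g]}$ and
$M[g]\cap V=M$.

In a forcing extension, a ground model space keeps its old points, and
its old open sets serve as a base. If no countable sequences are
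added, it therefore stays countably compact if it was so before.

Given a non-empty space $\Lambda$, let
$\Omega_\alpha=\Lambda^{S_\alpha}$, with the product topology. For
$\alpha<\beta$ we make $\Omega_\alpha$ a closed subspace of
$\Omega_\beta$ by identifying $u$ with the function
$t\mapsto u(t\res\alpha)$. Put
$\Omega=\bigcup_{\alpha<\omega_1}\Omega_\alpha$. For
$u\in\Omega_\alpha$ and a cofinal branch $b$, write
$u(b)=u(b\res\alpha)$. Thus a member of $\Omega$ is in effect an
$S$-name for a point of $\Lambda$. If $\pi\in V[g]$ is a continuous
map on $\Lambda$, then
\[
 \hat\pi(u)=\pi(u(g))
\]
defines a map on $\Omega$ that is continuous on each $\Omega_\alpha$.
Note also that $\Omega\cap M\subseteq\Omega_{\delta_M}$ whenever
$S,\Lambda\in M$.

The next theorem requires no forcing axiom.

\begin{theorem}\label{chain}
Let $\Lambda$ be a non-empty space with $\Lambda^\omega$ countably
compact, and let $\mc H$ be a family of closed subsets of $\Lambda$
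with the finite intersection property. For every large enough regular
$\theta$ there are a club $\mc E$ of countable $M\prec H(\theta)$
containing $S,\Lambda,\mc H$, and non-empty closed sets
$K_M\subseteq\Omega_{\delta_M}$ for $M\in\mc E$, with the following
properties.
\begin{enumerate}
\item[(a)] $K_M\subseteq\overline{\Omega\cap M}$. If $u\in K_M$ and
$H\in\mc H\cap M$, then all values of $u$ lie in $H$.
\item[(b)] If $M$ is the union of a chain $M_0\in M_1\in\cdots$ from
$\mc E$, and $u_n\in K_{M_n}\cap M$ for each $n$, then every cluster
point of $\langle u_n:n\in\omega\rangle$ in $\Omega_{\delta_M}$ lies
in $K_M$.
\item[(c)] For any choice of points $u_M\in K_M$, some proper
$S$-preserving poset adds a continuous $\in$-chain
$\langle M_\xi:\xi<\omega_1\rangle$ of members of $\mc E$, with union
$H(\theta)^V$, such that $u_{M_\xi}\in M_{\xi+1}$ for all $\xi$, and
$\langle u_{M_\xi}:\xi<\nu\rangle$ converges to $u_{M_\nu}$ in
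$\Omega_{\delta_{M_\nu}}$ for all limit $\nu$.
\end{enumerate}
\end{theorem}

We leave its proof to the last section, and first deduce Theorem
\ref{main}.

\section{Compact, countably tight spaces}

The convergence in (c) may involve more than $\aleph_1$ neighborhoods,
too many for PFA$(S)$ to handle. The following lemma will reduce their
number to $\aleph_0$.

\begin{lemma}\label{constant}
Assume PFA$(S)$. Let $K$ be a non-empty compact space, and suppose $S$
forces that $\pi$ is a continuous map from $K$ into a compact,
countably tight space $Y$. Then there is a non-empty closed $G_\delta$
set $H\subseteq K$ such that $S$ forces $\pi$ to be constant on $H$.
\end{lemma}

\begin{proof}
Let $Q$ be the set of non-empty closed $G_\delta$ subsets of $K$,
ordered by inclusion. It is countably closed. For any $s_0\in S$ and
any statement $\varphi(H)$ of the forcing language of $S$ that passes
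from $H$ to its subsets, we have:
\begin{quote}
$(\dagger)$ If for all $s\ge s_0$ and $H\in Q$ there are $t\ge s$ and
$H'\subseteq H$ in $Q$ with $t\forces\varphi(H')$, then
$\{H\in Q:s_0\forces\varphi(H)\}$ is dense in $Q$.
\end{quote}
Indeed, starting below a given member of $Q$, recursively choose
decreasing $H_i\in Q$ and pairwise incomparable $t_i\ge s_0$ with
$t_i\forces\varphi(H_i)$. At some countable stage the $t_i$ form a
maximal antichain above $s_0$, and then
$s_0\forces\varphi(\bigcap_iH_i)$.

Suppose the lemma fails. By $(\dagger)$, applied at the root, we may
replace $K$ by a member of $Q$ and fix $s_0\in S$ so that no
$s\ge s_0$ forces $\pi$ to be constant on any member of $Q$. Form
$\Omega$ from $\Lambda=K$. For each $u\in\Omega$ the set
\[
 D_u=\bigl\{H\in Q: s_0\forces\hat\pi(u)\notin\overline{\pi[H]}\bigr\}
\]
is dense in $Q$. To see this, let $s\ge s_0$ and $H\in Q$. Since $s$
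does not force $\pi$ to be constant on $H$, there are $t\ge s$ and
$z\in H$ with $t\forces\pi(z)\ne\hat\pi(u)$. Extending $t$, we find an
open $U\ni z$ with $t\forces\hat\pi(u)\notin\overline{\pi[U]}$. Some
$H'\in Q$ is included in $H\cap U$, so $(\dagger)$ applies.

Now $Y$ is regular, $\hat\pi$ is continuous on $\Omega_\delta$, and
$S$ is ccc. So for all $\delta<\omega_1$, $u\in\Omega_\delta$ and
$H\in D_u$ we can fix neighborhoods $O_n(\delta,u,H)$, $n\in\omega$,
of $u$ in $\Omega_\delta$ such that
\begin{equation}\label{sep}
 s_0\forces\ (\exists n)\ \
 \overline{\hat\pi[O_n(\delta,u,H)]}\cap\overline{\pi[H]}=\emptyset .
\end{equation}

Force with $Q$, and let $\mc H$ be the generic filter. In the
extension $S$ is Souslin, $K^\omega$ is countably compact, and
$\Omega$ is unchanged. Apply Theorem \ref{chain} there, with any
choice of the points $u_M$, and force with the poset $P$ given by (c).
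Put $\delta_\xi=\delta_{M_\xi}$ and $u_\xi=u_{M_\xi}$, and choose
$H_\xi\in\mc H\cap D_{u_\xi}$. Each triple $(\delta_\xi,u_\xi,H_\xi)$
belongs to $V$, and (a) and (c) give:
\begin{enumerate}
\item[(i)] $u_\xi\in\Omega_{\delta_\xi}$ and $H_\xi\in D_{u_\xi}$ for
each $\xi$;
\item[(ii)] for each $\nu$, all values of $u_\xi$ lie in $H_\nu$ once
$\xi<\omega_1$ is large enough;
\item[(iii)] for each limit $\nu$ and each $n$, we have
$u_\xi\in O_n(\delta_\nu,u_\nu,H_\nu)$ once $\xi<\nu$ is large enough.
\end{enumerate}
The poset $Q*\dot P$ is proper and preserves $S$. Apply PFA$(S)$ to
the $\aleph_1$ dense sets that decide the triples and the thresholds
in (ii) and (iii). This yields a sequence of triples in $V$ satisfying
(i)--(iii).

Let $g\supset s_0$ be generic over $V$, and put
$y_\xi=\hat\pi(u_\xi)$. By compactness, some $y\in Y$ is in the
closure of every tail of $\langle y_\xi:\xi<\omega_1\rangle$. For each
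$\nu$ we have $y\in\overline{\pi[H_\nu]}$ by (ii), and hence
$y\ne y_\nu$ by (i). By countable tightness there is a least
$\nu<\omega_1$ with $y\in\overline{\{y_\xi:\xi<\nu\}}$. This $\nu$ is
a limit ordinal, and $y$ is in the closure of every tail of
$\langle y_\xi:\xi<\nu\rangle$. By (iii), $y$ is in the closure of
$\hat\pi[O_n(\delta_\nu,u_\nu,H_\nu)]$ for every $n$. This contradicts
(\ref{sep}).
\end{proof}

\section{Perfect pre-images of $\omega_1$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V$ satisfy PFA$(S)$. By mixing names with one for the identity
map of $\omega_1$, we may assume that the root of $S$ forces the
hypotheses on $X$ and $f$. The sets $f^{-1}[0,\alpha]$ are compact and
open, so $X$ is regular. Fix names for points $x_\xi\in f^{-1}(\xi)$,
$\xi<\omega_1$.

In $V$, let $\Lambda$ be the set of ultrafilters on $\omega_1$ that
have a countable member, with the Stone topology. It is the increasing
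union of the compact open sets
\[
 \Lambda_\alpha=\{\mc U\in\Lambda:[0,\alpha)\in\mc U\},
 \qquad\alpha<\omega_1 .
\]
Every countable subset of $\Lambda^\omega$ lies in some
$(\Lambda_\alpha)^\omega$, so $\Lambda^\omega$ is countably compact.
Apply Theorem \ref{chain} with
$\mc H=\{\Lambda\setminus\Lambda_\alpha:\alpha<\omega_1\}$.

Since $S$ adds no subsets of $\alpha$, each $\mc U\in\Lambda_\alpha$
still induces an ultrafilter on $\alpha$ in $V[g]$. Let $\pi(\mc U)$
be the limit of $\langle x_\xi:\xi<\alpha\rangle$ along it, which
exists because $f^{-1}[0,\alpha]$ is compact. The map
$\pi\colon\Lambda\to X$ is continuous. For if $W$ is a closed
neighborhood of $\pi(\mc U)$, then $\{\xi<\alpha:x_\xi\in W\}$ belongs
to $\mc U$, and $\pi$ sends into $W$ every member of $\Lambda$ that
contains this set.

Let $M\in\mc E$ and $\delta=\delta_M$. Members of $\Omega\cap M$ take
their values in $\Lambda\cap M\subseteq\Lambda_\delta$. So by (a),
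members of $K_M$ take their values in
$\Lambda_\delta\setminus\bigcup_{\alpha<\delta}\Lambda_\alpha$. It
follows that $K_M$ is compact, and that $\hat\pi$ is forced to map it
into the compact, countably tight space $f^{-1}(\delta)$. By Lemma
\ref{constant}, $\hat\pi$ is forced to be constant on some non-empty
$G_\delta$ subset of $K_M$. Pick $u_M$ in that set. As $\Omega_\delta$
is regular, $u_M$ has closed neighborhoods $O_{M,n}$, $n\in\omega$, in
$\Omega_\delta$ such that
\begin{equation}\label{const}
 \forces\ \hat\pi\text{ is constant on }
 K_M\cap\bigcap_{n\in\omega}O_{M,n}.
\end{equation}
Fix also an enumeration $M=\{a_{M,n}:n\in\omega\}$.

Apply PFA$(S)$ to the poset given by (c). Use the dense sets that
decide each $M_\xi$ and, for each limit $\nu$ and each $n$, a
threshold below $\nu$ beyond which $a_{M_\nu,n}\in M_\xi$ and
$u_{M_\xi}\in O_{M_\nu,n}$ for $\xi<\nu$. We obtain in $V$ a
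continuous $\in$-chain $\langle M_\xi:\xi<\omega_1\rangle$ from
$\mc E$, with $u_{M_\xi}\in M_{\xi+1}$, such that for limit $\nu$ each
$O_{M_\nu,n}$ contains a tail of $\langle u_{M_\xi}:\xi<\nu\rangle$.

The set $C=\{\delta_{M_\xi}:\xi<\omega_1\}$ is a club. In $V[g]$
define $\sigma\colon C\to X$ by
$\sigma(\delta_{M_\xi})=\hat\pi(u_{M_\xi})$. Then $f\circ\sigma$ is
the identity on $C$. If $\sigma$ is continuous, it is therefore a
homeomorphism of $C$ onto the closed set
$\{x\in f^{-1}[C]:\sigma(f(x))=x\}$, and we are done.

If $\sigma$ is not continuous, there are ordinals
$\xi_0<\xi_1<\cdots$, with supremum $\nu$, such that
$\hat\pi(u_{M_\nu})$ is not a cluster point of
$\langle\hat\pi(u_{M_{\xi_k}}):k\in\omega\rangle$. The sequence
$\langle u_{M_{\xi_k}}:k\in\omega\rangle$ belongs to $V$, and has a
cluster point $w$ in $\Omega_{\delta_{M_\nu}}$. By (b),
$w\in K_{M_\nu}$. Also $w$ lies in each of the closed sets
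$O_{M_\nu,n}$. Hence $\hat\pi(w)=\hat\pi(u_{M_\nu})$ by (\ref{const}),
which contradicts the continuity of $\hat\pi$ at $w$.
\end{proof}

\section{A symmetric filter}

It remains to prove Theorem \ref{chain}. Fix $\Lambda$ and $\mc H$ as
in its statement.

In $V[g]$, let $B=\{s\oplus g:s\in S\}$. The cones above two nodes of
the same level are isomorphic via $\oplus$. So each $b\in B$ is
generic over $V$, satisfies $V[b]=V[g]$, and gives rise to the same
set $B$. An \emph{$\alpha$-class} is an equivalence class of $B$ under
agreement on $[\alpha,\omega_1)$. It contains exactly one branch
through each node of $S_\alpha$. A \emph{class} is an $\alpha$-class
for some $\alpha<\omega_1$, and the least such $\alpha$ is its
\emph{rank}. Any two classes are nested or disjoint, and both are
included in a third. A proper subclass has smaller rank, and the
classes of rank $0$ are the singletons.

For a class $c$ and $u\in\Omega$, put
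$u|c=\langle u(b):b\in c\rangle\in\Lambda^c$. For $A\subseteq\Omega$,
put
\[
 \cl_cA=\bigl\{u\in\Omega: u|c\in\overline{\{v|c:v\in A_0\}}
 \text{ for some countable }A_0\subseteq A\bigr\}.
\]
Call $A$ \emph{$c$-closed} if $\cl_cA=A$. Then $\cl_cA$ is a
$c$-closed superset of $A$, and intersections of $c$-closed sets are
$c$-closed. If $d\subseteq c$, then $d$-closed sets are $c$-closed.

\begin{lemma}\label{filter}
There is a name $\dot{\mc F}$ such that, for every generic $g$, the
family $\mc F=\dot{\mc F}[g]$ consists of non-empty subsets of
$\Omega$, is closed under finite intersections, and satisfies:
\begin{enumerate}
\item[(F1)] each member of $\mc F$ is $c$-closed for some class $c$;
\item[(F2)] $\{u\in\Omega:u(b)\in H\}\in\mc F$ for all $b\in B$ and
$H\in\mc H$;
\item[(F3)] if $A\subseteq\Omega$ is \emph{positive}, meaning that it
meets every member of $\mc F$, then $\cl_cA\in\mc F$ for every class
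$c$;
\item[(F4)] $\dot{\mc F}[b]=\mc F$ for all $b\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By recursion on rank we choose, for each class $c$, a family $\mc F_c$
of $c$-closed sets that is maximal with respect to the finite
intersection property. For $c=\{b\}$ we require it to contain the sets
in (F2) for this $b$. For other $c$ we require that
$\mc F_d\subseteq\mc F_c$ for all classes $d\subsetneq c$.

To see that the second requirement can be met, let $c$ have rank
$\alpha$ and take finitely many sets $F_i\in\mc F_{d_i}$, where
$d_i\subsetneq c$. If $d_i\subseteq d_j$, we can replace $F_i$ and
$F_j$ by $F_i\cap F_j\in\mc F_{d_j}$. So we may assume the $d_i$ are
pairwise disjoint. Pick $u_i\in F_i$. Distinct members of $c$ pass
through distinct nodes of $S_\alpha$, so some function
$u\colon S_\alpha\to\Lambda$ has $u|d_i=u_i|d_i$ for all $i$. Being
countable, $u$ belongs to $V$ and thus to $\Omega_\alpha$. Since $F_i$
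is $d_i$-closed, $u\in F_i$ for all $i$.

We make the choices canonical as follows. Fix in $V$ nodes
$e_\alpha\in S_\alpha$ and a well-ordered set of names large enough to
name every family of subsets of $\Omega$. If $c$ has rank $\alpha$,
let $b$ be its member through $e_\alpha$, and let $\mc F_c=\tau[b]$
for the first name $\tau$ such that $\tau[b]$ is as required. There is
such a name because $V[b]=V[g]$.

Let $\dot{\mc F}$ name the directed union $\bigcup_c\mc F_c$. Then
(F1) and (F2) hold by construction. Maximality of the $\mc F_c$ gives
closure under finite intersections and (F3). The construction refers
only to $B$ and to parameters from $V$, so it has the same outcome in
$V[b]=V[g]$ for every $b\in B$. This is (F4).
\end{proof}

Take a large regular $\theta$, and let $\mc E$ be the set of countable
$M\prec H(\theta)$ that contain $S$, $\mc H$, $\dot{\mc F}$ and the
space $\Lambda$. Let $M\in\mc E$ and $\delta=\delta_M$. By coherence,
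\begin{quote}
$(*)$ for each $t\in S_\delta$, the branch $t\oplus g$ agrees with $g$
from some $\alpha<\delta$ on. Hence $t\oplus g\in M[g]$ and, by
symmetry, $M[t\oplus g]=M[g]$.
\end{quote}

Consider the countable family
\[
 \mc T_M=\{F\cap M:F\in\mc F\cap M[g]\}
\]
of subsets of $\Omega_\delta$. For $\dot F,v\in M$, the node
$g\res\delta$ decides the statements $\dot F\in\dot{\mc F}$ and
$\check v\in\dot F$, because every maximal antichain in $M$ lies below
level $\delta$. So $\mc T_M$ is computed in $V$ from $g\res\delta$. By
$(*)$ and (F4), replacing $g$ by $t\oplus g$, for any $t\in S_\delta$,
leaves $\mc T_M$ unchanged. Thus $\mc T_M$ \emph{does not depend on
$g$}, and we may define in $V$
\[
 K_M=\bigcap\{\overline A:A\in\mc T_M\},
\]
with closures taken in $\Omega_\delta$. The family $\mc T_M$ is closed
under finite intersections, and its members are non-empty by
elementarity. As $\Omega_\delta$ is countably compact,
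$K_M\ne\emptyset$.

\begin{lemma}\label{trace}
Let $M\in\mc E$ and $u\in K_M$. In $V[g]$, let $A\in M[g]$ be a subset
of $\Omega$.
\begin{enumerate}
\item[(1)] If $A\in\mc F$, then $u\in A$.
\item[(2)] If $u\in A$, then $A$ is positive.
\item[(3)] If $A$ is positive, then $u\in\overline{A\cap M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\delta_M$.

(1) The point $u$ is in the closure of the countable set $A\cap M$.
The set $A$ is $c$-closed for some $c$, and $v\mapsto v|c$ is
continuous on $\Omega_\delta$.

(2) Otherwise, by elementarity, $A$ misses some member of
$\mc F\cap M[g]$. By (1) that member contains $u$.

(3) Let $O=\{v\in\Omega_\delta:v(t_i)\in U_i\text{ for }i<k\}$ be a
basic open neighborhood of $u$, where $t_i\in S_\delta$. By $(*)$, the
branches $b_i=t_i\oplus g$ lie in one class $c\in M[g]$. By (F3),
$\cl_cA\in\mc F\cap M[g]$, so there is $v\in O\cap M\cap\cl_cA$. Some
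countable $A_0\subseteq A$ witnessing $v\in\cl_cA$ belongs to $M[g]$,
and then $A_0\subseteq A\cap M$. Since $v(b_i)=v(t_i)\in U_i$ for all
$i$, some $w\in A_0$ has $w(t_i)=w(b_i)\in U_i$ for all $i$. Thus
$w\in O$.
\end{proof}

We can now verify the first two parts of Theorem \ref{chain}. For (a),
$\Omega\in\mc F$ gives $K_M\subseteq\overline{\Omega\cap M}$. If
$u\in K_M$, $t\in S_{\delta_M}$ and $H\in\mc H\cap M$, then
$u(t)=u(t\oplus g)\in H$ by $(*)$, (F2) and Lemma \ref{trace}(1). For
(b), each $F\in\mc F\cap M[g]$ belongs to $M_n[g]$ for all large $n$.
For these $n$ we have $u_n\in F\cap M$ by Lemma \ref{trace}(1), so
every cluster point lies in $\overline{F\cap M}$.

\subsection{A proper poset that preserves $S$}

We turn to (c). Fix points $u_M\in K_M$ for $M\in\mc E$. A
\emph{marked chain} is a finite set $\{N_1,\dots,N_n\}\subseteq\mc E$
such that $N_i$ and $u_{N_i}$ belong to $N_{i+1}$ whenever $1\le i<n$.

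\begin{lemma}\label{reflect}
Let $M=N_1\in\dots\in N_n$ be a marked chain, and let $O$ be a
neighborhood of $u_M$ in $\Omega_{\delta_M}$. If
$T\subseteq\Omega^n$ belongs to $M[g]$ and contains
$(u_{N_1},\dots,u_{N_n})$, then $T$ meets $(O\cap M)^n$.
\end{lemma}

\begin{proof}
For $n=1$, combine parts (2) and (3) of Lemma \ref{trace}. Let $n>1$.
For $\vec v\in\Omega^{n-1}$ put $T_{\vec v}=\{w:(\vec v,w)\in T\}$,
and let $T'\in M[g]$ be the set of $\vec v$ for which $T_{\vec v}$ is
positive. If $\vec u=(u_{N_1},\dots,u_{N_{n-1}})$, then
$u_{N_n}\in T_{\vec u}\in N_n[g]$, so $\vec u\in T'$ by Lemma
\ref{trace}(2). By induction there is
$\vec v\in T'\cap(O\cap M)^{n-1}$. Now $T_{\vec v}$ is positive and
belongs to $M[g]$, so it meets $O\cap M$ by Lemma \ref{trace}(3).
\end{proof}

\begin{definition}
A \emph{promise} is a tuple $(\alpha,\beta,O,x)$, where
$\alpha<\beta<\omega_1$, $O$ is open in $\Omega_\beta$, and
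$x\in H(\theta)$. It \emph{concerns} a model $N\in\mc E$ if
$\alpha<\delta_N\le\beta$, and $N$ \emph{keeps} it if $u_N\in O$ and
$x\in N$.

A condition in $P$ is a pair $p=(\mc M_p,R_p)$, where $\mc M_p$ is a
marked chain, $R_p$ is a finite set of promises, and each model in
$\mc M_p$ keeps every promise in $R_p$ that concerns it. We put
$q\le p$ if $\mc M_q\supseteq\mc M_p$ and $R_q\supseteq R_p$.
\end{definition}

A condition $p$ can be extended in two evident ways.
\begin{enumerate}
\item[(E1)] We may add any $M\in\mc E$ that contains $p$ and the
points $u_N$, $N\in\mc M_p$. No promise of $p$ concerns such an $M$.
\item[(E2)] Let $\beta<\omega_1$ be a limit, and let $\alpha<\beta$
bound those heights of models of $p$ that are below $\beta$. If some
$M\in\mc M_p$ has height $\beta$, we may add $(\alpha,\beta,O,x)$ for
any open $O\ni u_M$ and any $x\in M$. If there is no such $M$, we may
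add $(\alpha,\beta,\emptyset,\emptyset)$, which excludes all heights
in $(\alpha,\beta]$.
\end{enumerate}

\begin{lemma}\label{proper}
$P$ is proper and preserves $S$.
\end{lemma}

\begin{proof}
Let $\lambda$ be large and regular, and let $M^*\prec H(\lambda)$ be
countable and contain all the objects defined so far, including the
map $N\mapsto u_N$. Then $M=M^*\cap H(\theta)$ is in $\mc E$; put
$\delta=\delta_M$. By (E1), every condition in $M^*$ has an extension
$p$ with $M\in\mc M_p$. We claim the following for such $p$.
\begin{quote}
If $D\in M^*$ is dense open in $S\times P$, then every $(s,q)$ with
$q\le p$ is compatible with a member of $D\cap M^*$.
\end{quote}

This suffices. Taking $D$ of the form $S\times D_0$ shows that $p$ is
$(M^*,P)$-generic. Next, let $\dot A\in M^*$ be a $P$-name for a
maximal antichain of $S$, and let $D$ be the set of $(s',r)$ such that
$r$ forces $s'$ to extend a member of $\dot A$. The claim shows that
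$p$ forces every $s\in S_\delta$ to extend a member of $\dot A$. So
$p$ forces $\dot A$ to be countable.

To prove the claim we may assume that $(s,q)\in D$, and we may argue
in $V[g]$ for a generic $g\supset s$. List $\mc M_q\setminus M$ as
$M=N_1\in\dots\in N_n$. Let $O$ be the intersection of $\Omega_\delta$
with the open sets of those promises of $q$ that concern $M$. It is a
neighborhood of $u_M$ in $\Omega_\delta$. Let $a$ consist of the last
coordinates of these promises, together with all ordinals below
$\delta$ that are second coordinates of promises of $q$. Then $a$ is a
finite subset of $M$.

Let $T$ be the set of tuples $(u_{N'_1},\dots,u_{N'_n})$ for which
there is $(s',r)\in D$ such that $s'\subset g$ and $\mc M_r$ consists
of $\mc M_q\cap M$ followed by models $N'_1\in\dots\in N'_n$, each
including $a$. Then $T\in M^*[g]$. Being a subset of $\Omega^n$, it
has a name in $M^*\cap H(\theta)$, so $T\in M[g]$. The pair $(s,q)$
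witnesses that $(u_{N_1},\dots,u_{N_n})\in T$. By Lemma \ref{reflect},
$T$ has a member in $(O\cap M)^n$. By elementarity, that member has a
witness $(s',r)$ in $M^*[g]\cap V=M^*$.

The nodes $s$ and $s'$ both lie on $g$, so it remains to check that
$(\mc M_q\cup\mc M_r,R_q\cup R_r)$ is a condition. Its models are
those of $r$ followed by $N_1,\dots,N_n$, and they form a marked chain
because $r\in M^*$. For the same reason, no promise of $r$ concerns
any $N_i$. Finally, suppose a promise $(\alpha,\beta,O',x)$ of $q$
concerns some $N'_i$. Then $\alpha<\delta$. Also $\beta\ge\delta$,
since otherwise $\beta\in a\subseteq N'_i$. So the promise concerns
$M$. Therefore $x\in a\subseteq N'_i$ and
$u_{N'_i}\in O\subseteq O'$, that is, $N'_i$ keeps it.
\end{proof}

Now force with $P$. By (E1), the models occurring in the generic
filter form an $\in$-chain $\langle M_\xi:\xi<\omega_1\rangle$ with
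union $H(\theta)^V$, and $u_{M_\xi}\in M_{\xi+1}$ by the definition of
a marked chain. By the second case of (E2), their heights form a
closed set. Let $\nu$ be a limit, let $x\in M_\nu$, and let $O\in V$
be an open neighborhood of $u_{M_\nu}$ in $\Omega_{\delta_{M_\nu}}$.
By the first case of (E2), some promise $(\alpha,\delta_{M_\nu},O,x)$
occurs in the generic filter. Since the heights form a closed set,
this promise concerns $M_\xi$ for all large enough $\xi<\nu$. For
those $\xi$ we have $x\in M_\xi$ and $u_{M_\xi}\in O$. So the chain is
continuous, and $\langle u_{M_\xi}:\xi<\nu\rangle$ converges to
$u_{M_\nu}$. This proves (c), and completes the proof of Theorem
\ref{chain}.\hfill$\square$

\begin{thebibliography}{11}

\bibitem{B}
{\sc Balogh, Z.~T.}
\newblock On compact Hausdorff spaces of countable tightness.
\newblock {\em Proc. Amer. Math. Soc. 105\/} (1989), 755--764.

\bibitem{D}
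{\sc Dow, A.}
\newblock An introduction to applications of elementary submodels to
topology.
\newblock {\em Topology Proc. 13\/} (1988), 17--72.

\bibitem{DH}
{\sc Dow, A., and Hart, K.~P.}
\newblock PFA and $\omega_1$-free compact spaces.
\newblock arXiv:2104.13698.

\bibitem{DT1}
{\sc Dow, A., and Tall, F.~D.}
\newblock Hereditarily normal manifolds of dimension $>1$ may all be
metrizable.
\newblock arXiv:1607.04756.

\bibitem{DT2}
{\sc Dow, A., and Tall, F.~D.}
\newblock PFA$(S)[S]$ and countably compact spaces.
\newblock arXiv:1607.04368.

\bibitem{E}
{\sc Eisworth, T.}
\newblock On perfect pre-images of $\omega_1$.
\newblock {\em Topology Appl. 125\/} (2002), 263--278.

\bibitem{F}
{\sc Fremlin, D.~H.}
\newblock Perfect pre-images of $\omega_1$ and the PFA.
\newblock {\em Topology Appl. 29\/} (1988), 151--166.

\bibitem{M}
{\sc Miyamoto, T.}
\newblock $\omega_1$-Souslin trees under countable support iterations.
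\newblock {\em Fund. Math. 142\/} (1993), 257--261.

\bibitem{Ta}
{\sc Tall, F.~D.}
\newblock PFA$(S)[S]$ for the masses.
\newblock {\em Topology Appl. 232\/} (2017), 13--21; arXiv:1607.04370.

\bibitem{To1}
{\sc Todorcevic, S.}
\newblock A note on the proper forcing axiom.
\newblock In {\em Axiomatic Set Theory}, Contemp. Math. 31. Amer. Math.
Soc., 1984, pp.~209--218.

\bibitem{To}
{\sc Todorcevic, S.}
\newblock Forcing with a coherent Souslin tree.
\newblock Preprint.

\end{thebibliography}

\end{document}
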